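\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
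\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[FENE polymers in turbulence without cut-off]
{Turbulent stretching of FENE polymers without cut-off:\\ all parameters, joint limits and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Fokker--Planck equation of FENE dumbbells in a white-in-time flow with space-scale $N^{-1}$ and time-scale $\tau$. Butori and Tahraoui proved that, for weak turbulence, its solution converges weakly to an explicit equilibrium as $N\uparrow\infty$ and then $\tau\downarrow0$. For the other parameters they cut off the noise near maximal extension and left the original equation as an open problem. We solve this problem. For all parameters, the equation without cut-off has a unique solution with integrable elastic stress, and this solution converges in the same weighted space. Observables satisfy a Gaussian concentration inequality at the optimal scale $N^{-1}$, uniformly in time and in $\tau$. The two limits can therefore be taken together. For a non-constant initial concentration, the joint limit agrees with the iterated one if and only if $\tau N^2\to\infty$. The key tool is an explicit Lyapunov function for two dumbbells carried by the same fluid particle.
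\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This work concerns the elongation of dilute polymers in a turbulent flow. Velocity gradients stretch a polymer and elasticity pulls it back to a coil. When stretching prevails, one speaks of the coil-stretch transition \cite{BFL}. For the \emph{Finitely Extensible Nonlinear Elastic} (FENE) model in a white-in-time flow, the stationary law of the elongation, averaged over the flow, was computed in \cite{MV}. Our aim is to show that this law describes a single realization of a small-scale flow, on both sides of the transition.

\subsection{The FENE model}
A dumbbell has a position $X_t\in\T^2=\R^2/(2\pi\mathbb Z)^2$ and an end-to-end vector $R_t$ in the closure of the unit disc $D$. Put
\[
q(r)=1-|r|^2,\qquad \U(r)=-\frac\kappa2\log q(r),\qquad \kappa>0 .
\]
In a velocity field $u$, with relaxation time $\beta>0$ and thermal noise $\cW$, the dynamics is
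\[
dX_t=u(t,X_t)\,dt,\qquad
dR_t=\nabla u(t,X_t)R_t\,dt-\frac1\beta\nabla\U(R_t)\,dt+\sqrt{\frac2\beta}\,d\cW_t .
\]
We use the velocity $u=\sum_k\sigma_k(x)\circ\dot W^k_t$ of Butori and Tahraoui \cite{BT}. It has frequencies $N\le|k|\le2N$, and its gradient has intensity $\lambda/\tau$; see Section~\ref{sec:noise}. The polymer density $f=f^{N,\tau}_t(x,r)$ solves
\begin{equation}\label{eq:FP}
df+\sum_k\big(\sigma_k\cdot\nabla_xf+(\nabla\sigma_kr)\cdot\nabla_rf\big)\circ dW^k
=\frac1\beta\Div_r\big(f\nabla\U+\nabla_rf\big)\,dt
\end{equation}
on $\cO=\T^2\times D$, with no flux through $\partial D$.

\subsection{The main result}
Set
\[
\alpha=\frac{\lambda\beta}{2\tau},\qquad h=\frac{\kappa}{2(1+\alpha)},\qquad
\M(r)=\frac1{\mathbf Z}\left(\frac{1-|r|^2}{1+\alpha|r|^2}\right)^{h},
\]
where $\int_D\M\,dr=1$. Let $H_0=L^2(\cO;\M^{-1}dx\,dr)$ and $\rho_0=\int_Df_0\,dr$. The main theorem of \cite{BT} states that, for fixed $\alpha$,
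\begin{equation}\label{eq:BT}
f^{N,\tau}\rightharpoonup\rho_0\otimes\M\quad\text{in }L^2(\Omega\times(0,T);H_0)
\qquad\text{as $N\uparrow\infty$ and then $\tau\downarrow0$},
\end{equation}
provided that $h>1$ and $\alpha$ is small enough. For the other parameters, \cite{BT} switches the stretching noise off near $\partial D$ and removes this cut-off only after $N\uparrow\infty$. Both the solvability of \eqref{eq:FP} and the validity of \eqref{eq:BT} are left open in that case \cite[Section 1.4]{BT}.

We prove the following for \emph{all} $\kappa,\alpha>0$, without cut-off.
\begin{itemize}
\item Equation \eqref{eq:FP} is well posed. For large $N$ its solution is bounded in $L^2(\Omega;H_0)$, uniformly in $t$, $N$ and $\tau$, and \eqref{eq:BT} holds.
\item For every Lipschitz observable $\phi$, and all $t$, $N$ and $\tau$,
\begin{equation}\label{eq:main}
\Big\|\int_\cO\big(f^{N,\tau}_t-e^{\nu t\Delta_x}\rho_0\otimes\M\big)\phi\,dx\,dr\Big\|_{L^2(\Omega)}
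\le C\Big(\frac1N+e^{-ct/\beta}\Big)\|f_0\|_{H_0}\Lip(\phi),
\end{equation}
where $\nu\sim3\lambda/(4\tau N^2\log2)$ and $C,c$ depend only on $\kappa,\alpha$. This identifies every joint limit.
\item The rate $N^{-1}$ cannot be improved, and weak convergence in $H_0$ cannot be replaced by strong convergence.
\end{itemize}
The precise statements are in Section~\ref{sec:results}.

The obstacle in \cite{BT} is that the energy estimate in $H_0$ is not coercive. We do not use that estimate. The quantity $\E f^2$ is the density, on the diagonal, of two dumbbells that feel the same flow and independent thermal noises. We show that the distance of such a pair from the set $\{r=r'\in\partial D\}$ is controlled by a Bessel process of any dimension below $2+p_*$, where
\begin{equation}\label{eq:pstar}
p_*=\frac{1+\kappa}{1+2\alpha}.
\end{equation}
This bounds $\E\int f^2q^{-p}$ for every $p<p_*$. The space $H_0$ corresponds to $p=h$, and $h<p_*$ for all parameters.

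\subsection{Stochastic scaling limits and related work}
Scaling limits of transport noise go back to Galeati \cite{Gal}. The scaling used here, in which only the velocity gradient survives, comes from \cite{BFLT,FT}. For Hookean dumbbells the limits $N\uparrow\infty$ and $\tau\downarrow0$ were taken in \cite{FT} and \cite{Tah} respectively. To our knowledge, \cite{BT} is the only earlier work on these limits for the FENE model.

Several of our tools are borrowed. The representation of a stochastic Fokker--Planck equation by conditional laws is classical \cite{KX}. The FENE stochastic differential equation without white-noise stretching was studied in \cite{JL,JLL}. We construct it with C\'epa's theorem \cite{Cepa95,Cepa98} and the local time argument of C\'epa and L\'epingle \cite{CL}. The idea of reading the boundary behaviour of an SPDE from a two-particle motion near a corner appears in Bush et al.\ \cite{Bush} and Ledger \cite{Led}, for Brownian particles absorbed on a half-line. There the pair is a Brownian motion in a wedge. Here the drift is singular, and Lemma~\ref{lem:lyap} takes the place of explicit formulas. Rates and concentration through the mild formulation are due to Flandoli, Galeati and Luo \cite{FGL}. Uniformity in time comes from reflection coupling \cite{LR,Eb}.

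\subsection{Physical considerations}
The density $\M$ is the one found in \cite{MV}, and the coil-stretch transition is located at $h=1$; see \cite[Section 1.4]{BT}. Our results cover the critical value and the stretched regime $h<1$. They also show in which sense $\M$ is observed. The density keeps oscillating in $x$ at scale $N^{-1}$ with amplitude of order one, while its spatial averages are deterministic up to $O(N^{-1})$. Finally, the polymer concentration is mixed on the time-scale $\tau N^2$. This mixing is invisible in the iterated limit \eqref{eq:BT}, and it does not change the law of the elongation.

\subsubsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:exist} proves well-posedness and Section~\ref{sec:weighted} the weighted estimates. The scaling limit is treated in Section~\ref{sec:scaling}, the joint limit in Section~\ref{sec:joint}, and optimality in Section~\ref{sec:sharp}.

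\section{Notation and formulation of the problem}\label{sec:notation}

We write $\la f,\phi\ra$ for the integral of $f\phi$ with respect to Lebesgue measure. Unless stated otherwise, the constants $C,c>0$ depend only on $\kappa$, $\alpha$ and the exponents under discussion.

\subsection{The noise coefficients}\label{sec:noise}
Let $(W^k)_{k\in\mathbb Z^2}$ be independent Brownian motions on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. Let $K=\{k\in\mathbb Z^2:N\le|k|\le2N\}$. Let $K_+$ consist of the $k\in K$ with $k_1>0$ or $k_1=0<k_2$. With $\hat k=k/|k|$, define
\[
\sigma_k=\theta_k\hat k^\perp e_k,\qquad
\theta_k=\sqrt{\frac{8\lambda}{\pi\tau\log2}}\,\frac1{|k|^2},\qquad
(e_k,\tilde e_k)=\begin{cases}(\cos k\cdot x,\,-\sin k\cdot x),&k\in K_+,\\ (\sin k\cdot x,\,\cos k\cdot x),&k\in-K_+.\end{cases}
\]
Then $\nabla\sigma_k=c_k\tilde e_kG_k$, where $c_k=\theta_k|k|$ and $G_k=G_{-k}=\hat k^\perp\otimes\hat k$. Put
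\[
\cD_k=G_kr\cdot\nabla_r,\qquad B_k=\sigma_k\cdot\nabla_x+c_k\tilde e_k\cD_k .
\]
The operator $B_k$ annihilates $k\cdot x$ and $k\cdot r$, so $B_k^2$ has no first order part. The mixed derivatives in $B_k^2$ and $B_{-k}^2$ cancel. Hence
\begin{equation}\label{eq:corrector}
\frac12\sum_{k\in K}B_k^2=\nu\Delta_x+\frac1\beta(a_N-I):\nabla_r^2,\qquad
a_N(r)=I+\frac\beta2\sum_{k\in K_+}c_k^2\,G_kr\otimes G_kr,
\end{equation}
where $\nu=\frac18\sum_{k\in K}\theta_k^2$. Comparing sums with integrals, as in \cite[Lemma 3]{FT}, gives
\begin{equation}\label{eq:riemann}
\nu=\frac{3\lambda}{4\log2}\,\frac{1+O(N^{-1})}{\tau N^2},\qquad
|a_N(r)-a_\infty(r)|\le\frac{C|r|^2}N,\qquad a_\infty=I+\alpha(3|r|^2I-2r\otimes r).
\end{equation}
We set
\[
L^N=a_N:\nabla^2_r-\nabla\U\cdot\nabla_r\quad(N\le\infty),\qquad \cL=\beta^{-1}L^N+\nu\Delta_x .
\]

The time change $t\mapsto t/\beta$ replaces $(\beta,\tau)$ by $(1,\tau/\beta)$. It leaves $\alpha$, $a_N$ and $\nu t$ unchanged. \emph{In the proofs we therefore take $\beta=1$, unless $\beta$ is displayed.} Then $c_k\asymp N^{-1}$, $\theta_k\asymp\nu\asymp N^{-2}$ and $\sum_kc_k^2\le C$.

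\subsection{Weighted spaces and the limit equation}
We use the norms
\[
\|f\|_{(p)}^2=\int_\cO f^2q^{-p},\qquad \|f\|_*=\|f\|_{L^2(\T^2;L^1(D))},\qquad
\|f\|_{V_0}^2=\|f\|_{H_0}^2+\int_\cO\M\Big|\nabla_r\frac f\M\Big|^2,
\]
and $V_0$ is the space on which the last one is finite. Note that $\|f\|_*\le\|f\|_{H_0}\asymp\|f\|_{(h)}$. We recall two facts, valid for every $h>0$. The space $C^1(\overline D)$ is dense in $H^1(D;\M dr)$ \cite[Proposition B.2]{Mas13}, and $\M dr$ satisfies the Poincar\'e inequality \cite[Proposition 3.4]{Mas08}.

The limit equation of \cite{BT} is
\begin{equation}\label{eq:limit}
\partial_t\bar f=\frac1\beta\Div_r\Big(\M\,a_\infty\nabla_r\frac{\bar f}\M\Big)\quad\text{in }V_0',\qquad\bar f_0=f_0\in H_0 .
\end{equation}
Its unique solution in $C([0,T];H_0)\cap L^2(0,T;V_0)$ is given by a self-adjoint contraction semigroup with form domain $V_0$. In particular $\bar f_t\in V_0$ for $t>0$. Since $\int_D\bar f_t\,dr=\rho_0$, the energy identity and the Poincar\'e inequality give
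\begin{equation}\label{eq:relax}
\|\bar f_t-\rho_0\otimes\M\|_{H_0}\le e^{-ct/\beta}\|f_0\|_{H_0}.
\end{equation}

\begin{lemma}\label{lem:hardy}
For $f\in V_0$ and $\phi\in C^2(\overline\cO)$,
\[
\|f/q\|_{L^1}\le C\|f\|_{V_0},\qquad
-\int_\cO\M\,a_\infty\nabla_r\frac f\M\cdot\nabla_r\phi=\la f,L^\infty\phi\ra .
\]
\end{lemma}

\begin{proof}
Fix $x$. By density, take $f=\M g$ with $g\in C^1(\overline D)$. Since $\Div(q^hr)=(2+2h)q^h-2hq^{h-1}$,
\[
2h\int_D|g|q^{h-1}=(2+2h)\int_D|g|q^h+\int_Dq^h\,r\cdot\nabla|g| .
\]
The inequality follows by Cauchy--Schwarz. For the identity, integrate by parts and use $\Div a_\infty=0$, $a_\infty\nabla\M=-\M\nabla\U$ and $\M|_{\partial D}=0$.
\end{proof}

\section{Main results}\label{sec:results}

Throughout, $\kappa,\lambda,\beta,\tau>0$ are arbitrary and $f_0\in H_0$ is deterministic.

\subsection{Existence, uniqueness and uniform estimates}

\begin{definition}\label{def:sol}
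A weak solution of \eqref{eq:FP} on $[0,T]$ is a progressively measurable $L^1(\cO)$-valued process $f$ such that
\begin{equation}\label{eq:class}
\E\Big[\operatorname*{ess\,sup}_{t\le T}\|f_t\|_{L^1}^2+\Big(\int_0^T\|f_t/q\|_{L^1}dt\Big)^2\Big]<\infty
\end{equation}
and, for every $\phi\in C^2(\overline\cO)$ and $t\le T$, almost surely
\begin{equation}\label{eq:weak}
\la f_t,\phi\ra=\la f_0,\phi\ra+\int_0^t\la f_s,\cL\phi\ra\,ds+\sum_{k\in K}\int_0^t\la f_s,B_k\phi\ra\,dW^k_s .
\end{equation}
\end{definition}

\begin{remark}
Condition \eqref{eq:class} says that the elastic stress $\int_Df\,r\otimes\nabla\U\,dr$ is absolutely integrable. The no-flux condition is expressed by the absence of boundary conditions on $\phi$. The solutions without cut-off in \cite{BT} belong to
\begin{equation}\label{eq:energy}
L^2_{w-*}(\Omega;L^\infty(0,T;H_0))\cap L^2(\Omega\times(0,T);V_0).
\end{equation}
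They satisfy \eqref{eq:class} by Lemma~\ref{lem:hardy}, and testing with $\M\phi$ in $H_0$ gives \eqref{eq:weak}. So they coincide with the solutions below whenever they exist.
\end{remark}

\begin{theorem}[Existence and uniqueness]\label{thm:wp}
For every $N\ge1$ and $T>0$, equation \eqref{eq:FP} has a weak solution $f=f^{N,\tau}$ on $[0,T]$, unique up to modification. It satisfies $\|f_t\|_*\le\|f_0\|_*$ almost surely, and $f\ge0$ if $f_0\ge0$. It has a weakly continuous version as a process of signed measures on $\overline\cO$.
\end{theorem}

\begin{theorem}[Uniform estimates]\label{thm:weighted}
Let $0\le p<p_*$, with $p_*$ as in \eqref{eq:pstar}. There is $N_0=N_0(\kappa,\alpha,p)$ such that, for all $N\ge N_0$ and $t>0$,
\[
\E\|f_t\|_{(p)}^2\le C\min\Big\{\|f_0\|_{(p)}^2,\ (1+\beta/t)^{1+p/2}\|f_0\|_*^2\Big\}.
\]
In particular, $p=h$ gives $\sup_{t\ge0}\E\|f_t\|_{H_0}^2\le C\|f_0\|_{H_0}^2$.
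\end{theorem}

\begin{proof}
See Section~\ref{sec:exist} for Theorem~\ref{thm:wp} and Section~\ref{sec:weighted} for Theorem~\ref{thm:weighted}.
\end{proof}

\subsection{Scaling limit and joint singular limit}

\begin{theorem}[Scaling limit]\label{thm:scaling}
Let $\bar f$ solve \eqref{eq:limit}. For all $N\ge1$, $t\ge0$, $y\ge0$ and all Lipschitz $\phi$ on $\overline\cO$,
\begin{equation}\label{eq:conc}
P\Big(\big|\la f_t-e^{\nu t\Delta_x}\bar f_t,\phi\ra\big|>C\,\frac{1+y}N\,\|f_0\|_*\Lip(\phi)\Big)\le2e^{-y^2}.
\end{equation}
If $N\uparrow\infty$ with $\beta,\tau$ fixed, then $\E|(f_t-\bar f_t,\Psi)_{H_0}|^2\to0$ for all $t\ge0$ and $\Psi\in H_0$. Moreover $f_t\rightharpoonup\bar f_t$ in $L^2(\Omega;H_0)$, and $f\rightharpoonup\bar f$ in $L^2(\Omega\times(0,T);H_0)$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:scaling}.
\end{proof}

From now on, whenever $\tau$ varies we keep $\lambda$ fixed and take $\beta=\zeta\tau$ with $\zeta>0$ fixed. Thus $\alpha=\zeta\lambda/2$.

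\begin{theorem}[Joint limit]\label{thm:joint}
Estimate \eqref{eq:main} holds. Suppose that the initial data $f_{\tau,0}$ converge to $f_0$ in $H_0$ as $\tau\downarrow0$. Then:
\begin{enumerate}
\item The iterated limit \eqref{eq:BT} holds.
\item Let $N\uparrow\infty$ and $\tau\downarrow0$ together, with $\nu\to\nu_*\in[0,\infty]$. Put $\rho_t=e^{\nu_*t\Delta_x}\rho_0$, which for $\nu_*=\infty$ means the average of $\rho_0$. For all $t>0$ and $\Psi\in H_0$,
\[
\E\big|(f^{N,\tau}_t-\rho_t\otimes\M,\Psi)_{H_0}\big|^2\to0 .
\]
Moreover $f^{N,\tau}_t\rightharpoonup\rho_t\otimes\M$ in $L^2(\Omega;H_0)$, and $f^{N,\tau}\rightharpoonup\rho\otimes\M$ in $L^2(\Omega\times(0,T);H_0)$.
\item Let $\rho_0$ be non-constant. Along a sequence $N\uparrow\infty$, $\tau\downarrow0$, we have $f^{N,\tau}\rightharpoonup\rho_0\otimes\M$ if and only if $\tau N^2\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Pathwise convergence]\label{cor:as}
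Let $\tau=\tau_N$ satisfy $\log(1+1/\tau_N)=o(N^2)$, and let the initial data be bounded in $H_0$. For the weakly continuous versions, almost surely,
\[
\lim_{N\to\infty}\ \sup_{t\le T}\big|\la f_t-e^{\nu t\Delta_x}\bar f_t,\phi\ra\big|=0\qquad\text{for all $T>0$ and $\phi\in C(\overline\cO)$.}
\]
\end{corollary}

\begin{proof}
See Section~\ref{sec:joint} for both statements.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm:sharp}
Let $\int_\cO f_0\ne0$ and $t>0$. Let $N\uparrow\infty$, either with $\tau$ fixed or together with $\tau\downarrow0$ as in Theorem~\ref{thm:joint}. There is $\phi=\phi(r)\in C_c^\infty(D)$ such that
\[
\liminf N^2\Var\la f^{N,\tau}_t,\phi\ra>0 .
\]
Moreover, no subsequence of $f^{N,\tau}_t$ converges strongly in $L^2(\Omega;H_0)$.
\end{theorem}

The last statement explains why we had to leave the class \eqref{eq:energy}.

\begin{proposition}\label{prop:noenergy}
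Let $h<1$ and let $N$ be large, depending on $\kappa,\alpha$. If $f_0\ge0$ and $f_0\neq0$, then $f\notin L^2(\Omega\times(0,T);V_0)$ for every $T>0$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:sharp} for both statements.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:weighted} the supremum in time is outside the expectation. We do not decide for which parameters with $h\ge1$ the solution lies in \eqref{eq:energy}, and we do not claim that $p_*$ is optimal. The limit theorems need neither.
\end{remark}

\section{Existence and uniqueness of weak solutions (Theorem~\ref{thm:wp})}\label{sec:exist}

We first construct one dumbbell. We then show that its law, conditioned on the flow, has a density, which gives existence. Uniqueness is proved by duality.

\subsection{One dumbbell}
The equation $dX=\sum_k\sigma_k(X)\,dW^k$ has the same It\^o and Stratonovich forms. It generates a flow $X_t(x)$ of area-preserving diffeomorphisms \cite{Kun}. Fix $x$. By L\'evy's theorem, the processes
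\[
w^k_t=\int_0^t\tilde e_k(X_s(x))\,dW^k_s+\int_0^t\tilde e_{-k}(X_s(x))\,dW^{-k}_s,\qquad k\in K_+,
\]
are independent Brownian motions. The dumbbell carried by $X_t(x)$ solves
\begin{equation}\label{eq:R}
dR=\sum_{k\in K_+}c_kG_kR\,dw^k-\nabla\U(R)\,dt+\sqrt2\,d\cW .
\end{equation}
Its generator is $L^N$, and by \eqref{eq:corrector} that of $(X,R)$ is $\cL$. Thermal noises live on a second space $(\Omega',P')$. We write $\bP=P\otimes P'$, with expectation $\bE$.

We also need a regularized equation. Choose a smooth nondecreasing $\Theta$ with $\Theta(s)\ge s$, $\Theta=\frac12$ on $(-\infty,0]$ and $\Theta(s)=s$ for $s\ge1$. Define $\U_n$ on $\R^2$ by $\nabla\U_n=\kappa nr/\Theta(nq)$. Then
\begin{equation}\label{eq:Un}
\nabla^2\U_n\ge\kappa I\ \text{ on }\R^2,\qquad
|\nabla\U_n-\nabla\U|\le\eps_n:=\kappa q^{-1}\one_{\{q<1/n\}}\ \text{ on }D .
\end{equation}
Choose $J\in C_c^\infty(\R^2;\R^2)$ with $J(r)=r$ on $\overline D$, and consider
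\begin{equation}\label{eq:Rn}
dR^n=\sum_{k\in K_+}c_kG_kJ(R^n)\,dw^k-\nabla\U_n(R^n)\,dt+\sqrt2\,d\cW .
\end{equation}
The system for $(X,R^n)$ has smooth coefficients with bounded derivatives. By convexity of $\U_n$, two solutions of \eqref{eq:Rn} with the same $x$ and the same noises satisfy
\begin{equation}\label{eq:sync}
\bE|R^n_t-\tilde R^n_t|^2\le e^{Ct}|R^n_0-\tilde R^n_0|^2,
\end{equation}
with $C$ independent of $n$.

\begin{lemma}\label{lem:sde}
For every $r\in\overline D$, equation \eqref{eq:R} has a continuous adapted $\overline D$-valued solution $R=R^{x,r}$ starting from $r$, with
\begin{equation}\label{eq:stress}
\bE\Big(\int_0^t\frac{ds}{q(R_s)}\Big)^2\le C(1+t)^2 .
\end{equation}
It can be chosen jointly measurable in $(x,r)$.
\end{lemma}

\begin{proof}
Extended by $+\infty$, the function $\U$ is convex and lower semicontinuous, and its domain has nonempty interior. The noise coefficients of \eqref{eq:R} are Lipschitz. Under these conditions C\'epa's theorem \cite{Cepa95,Cepa98} gives continuous adapted processes $R\in\overline D$ and $\Lambda$, the latter of finite variation, with two properties. Equation \eqref{eq:R} holds with $d\Lambda$ in place of $\nabla\U(R)\,dt$, and
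\begin{equation}\label{eq:vi}
(R_t-z_t)\cdot\big(d\Lambda_t-\nabla\U(z_t)\,dt\big)\ge0\quad\text{for every continuous $D$-valued path $z$.}
\end{equation}
Take $z=(1-\eta)R$ and let $\eta\downarrow0$. We obtain $R\cdot d\Lambda\ge\kappa|R|^2q(R)^{-1}dt$. It\^o's formula for $|R|^2$ bounds $\int_0^tR\cdot d\Lambda$ by $C(1+t)$ in $L^2(\bP)$. This proves \eqref{eq:stress}. In particular $\mathcal Z=\{t:R_t\in\partial D\}$ has Lebesgue measure zero.

Off $\mathcal Z$, the local choices $z=R\pm\eta v$, $v\in\R^2$, give $d\Lambda=\nabla\U(R)\,dt$. On $\mathcal Z$, constant paths $z$ give $\one_{\mathcal Z}\,d\Lambda=R\,d\ell$ with $\ell$ nondecreasing and $\ell_0=0$. Let $l^a_t$ be the local times of the nonnegative semimartingale $q(R)$. They are right-continuous in $a$ \cite[Chapter VI]{RY}. Tanaka's formula gives $\frac12l^0_t=\int_0^t\one_{\mathcal Z}\,dq(R)=2\ell_t$. By the occupation formula and \eqref{eq:stress},
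\[
\int_0^1l^a_t\,\frac{da}a\le C\int_0^t\frac{ds}{q(R_s)}<\infty .
\]
Hence $l^0=0$ and $\ell=0$, so $R$ solves \eqref{eq:R}.

Let $R^n_0=r$ and $Y=(\eta+|R^n-R|^2)^{1/2}$. By \eqref{eq:Un}, the drift of $Y$ is at most $CY+\eps_n(R)$. Letting $\eta\downarrow0$, we get for every stopping time $\sigma\le T$
\[
\bE|R^n_\sigma-R_\sigma|\le e^{CT}\,\bE\int_0^T\eps_n(R_s)\,ds\longrightarrow0 .
\]
So $R^n\to R$ in probability, uniformly on $[0,T]$. Since $R^n$ is continuous in $(x,r)$, the limit has a jointly measurable version \cite{SY}.
\end{proof}

\subsection{The conditional law}
The next lemma is a comparison with a squared Bessel process of dimension $2\gamma$.

\begin{lemma}\label{lem:barrier}
Let $S\ge0$ be a continuous semimartingale with $dS=b\,dt+dM$, $d[M]=2v\,dt$ and $|b|+v\le C_0$. Suppose that, for some $\gamma,g,s_0>0$,
\[
b\ge\gamma g\quad\text{and}\quad v\le gS\qquad\text{whenever }S\le s_0 .
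\]
Then, for $0\le s\le1$ and $\eta>0$, with $C=C(C_0,\gamma,g,s_0)$,
\[
\bP(S_s\le\eta)\le C\eta^\gamma\Big(1+(s+\eta)^{-\gamma}\,\bE\,e^{-S_0/(g(s+\eta))}\Big).
\]
\end{lemma}

\begin{proof}
For $u(t,S)=t^{-\gamma}e^{-S/(gt)}$ we have
\[
-\partial_tu+b\,\partial_Su+v\,\partial_S^2u=\Big(\frac{\gamma g-b}{gt}+\frac{v-gS}{g^2t^2}\Big)u .
\]
This is nonpositive for $S\le s_0$. For $S>s_0$ it is bounded above, uniformly in $t>0$. It\^o's formula gives $\bE u(\eta,S_s)\le\bE u(s+\eta,S_0)+Cs$. Finally, $u(\eta,S)\ge e^{-1/g}\eta^{-\gamma}$ for $S\le\eta$.
\end{proof}

For $S=q(R)^2$ we find
\begin{equation}\label{eq:q2}
b=L^N(q^2)=4\kappa|r|^2+8\,a_Nr\cdot r-4q\tr a_N,\qquad v=16\,S\,a_Nr\cdot r .
\end{equation}
So the lemma applies with some $\gamma>0$. After a shift in time, it shows that $\bP(R_t\in\partial D)=0$ for every $t>0$.

A \emph{pair} $(R,R')$ means two solutions of \eqref{eq:R} with the same $(w^k)$, independent thermal noises and an arbitrary initial law on $\overline D\times\overline D$. Its generator is
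\[
L^{(2)}=L^N_r+L^N_{r'}+\sum_{k\in K_+}c_k^2\,\cD_{k,r}\cD_{k,r'} .
\]
The quadratic variation of $\Phi(R,R')$ has rate $2\cV(\Phi)$, where
\begin{equation}\label{eq:carre}
\cV(\Phi)=|\nabla_r\Phi|^2+|\nabla_{r'}\Phi|^2+\frac12\sum_{k\in K_+}c_k^2\big(G_kr\cdot\nabla_r\Phi+G_kr'\cdot\nabla_{r'}\Phi\big)^2 .
\end{equation}
Thus $L^{(2)}$ is uniformly elliptic, with smooth coefficients in $D\times D$. The law of a pair solves the forward equation there in the sense of distributions. By hypoellipticity and weak continuity in time, it has a smooth density $\pi(t,r,r')$ on $(0,\infty)\times D\times D$.

\begin{lemma}\label{lem:density}
Let $\mu_0$ be a probability measure on $\overline D$, and let $\mu_t=\int P'(R^{x,r}_t\in\cdot)\,\mu_0(dr)$. For each $t>0$, almost surely $\mu_t$ has a density $F_t$. Moreover $\E F_t(r)^2=\pi(t,r,r)$ for a.e.\ $r$, where $\pi$ is the density of a pair started from $\mu_0\otimes\mu_0$.
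\end{lemma}

\begin{proof}
We know that $\mu_t(\partial D)=0$ almost surely. By Fubini's theorem, $\E[\mu_t\otimes\mu_t]$ is the law of such a pair. If $\mu_t^\delta$ denotes a mollification, it follows that $\E[\mu_t^\delta(r)\mu_t^{\delta'}(r)]\to\pi(t,r,r)$ as $\delta,\delta'\to0$, locally uniformly in $D$. Hence $\mu_t^\delta$ is Cauchy in $L^2(\Omega\times D')$ for every compact $D'\subset D$, and its limit is the density.
\end{proof}

\subsection{Existence}
Apply Lemma~\ref{lem:density} to the positive and negative parts of $f_0(x,\cdot)$. The measure
\[
\int_DP'(R^{x,r}_t\in\cdot)\,f_0(x,r)\,dr
\]
then has a density $F_t(x,\cdot)$. Defining it by Lebesgue differentiation makes it progressive and jointly measurable. Apply It\^o's formula to $\phi(R^{x,r})$ with $\phi\in C^2(\overline D)$, and integrate against $f_0(x,r)\,dr\,dP'$. The thermal martingale disappears, and for a.e.\ $x$
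\begin{equation}\label{eq:fibre}
d\la F,\phi\ra=\la F,L^N\phi\ra\,dt+\sum_{k\in K_+}c_k\la F,\cD_k\phi\ra\,dw^k .
\end{equation}
Define $f$ by $f_t(X_t(x),r)=F_t(x,r)$. Since $X_t$ preserves area, $\|f_t\|_{L^1}\le\|f_0\|_{L^1}$, $\|f_t\|_*\le\|f_0\|_*$, and
\[
\la f_t,\phi\ra=\int_{\Omega'}\int_\cO f_0(x,r)\,\phi\big(X_t(x),R^{x,r}_t\big)\,dx\,dr\,dP' .
\]
The right-hand side defines the weakly continuous version, and positivity is clear. Condition \eqref{eq:class} follows from \eqref{eq:stress} and Minkowski's inequality. It\^o's formula for $\phi(X,R)$ and the stochastic Fubini theorem give \eqref{eq:weak}.

\subsection{Uniqueness}
Let $f$ be a weak solution with $f_0=0$, and put $\Pi_t=\E[f_t\otimes f_t]$. By \eqref{eq:class},
\begin{equation}\label{eq:Pi}
\int_0^T\la|\Pi_t|,\,q(r)^{-1}+q(r')^{-1}\ra\,dt<\infty .
\end{equation}
Apply It\^o's formula to $\la f,\phi\ra\la f,\phi'\ra$. The stochastic integrals are martingales, by \eqref{eq:class} and the Burkholder--Davis--Gundy inequality. With $\cL^{(2)}=\cL\otimes1+1\otimes\cL+\sum_kB_k\otimes B_k$, we obtain
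\begin{equation}\label{eq:dual}
\int_0^T\la\Pi_t,(\partial_t+\cL^{(2)})\Phi\ra\,dt=0
\end{equation}
for $\Phi=\xi(t)\,\phi\otimes\phi'$ with $\xi(T)=0$. By density and \eqref{eq:Pi}, this holds for every smooth $\Phi$ on $[0,T]\times\overline\cO\times\overline\cO$ with $\Phi(T)=0$.

Let $\mathcal P^n_t$ be the semigroup of two copies of $(X,R^n)$ with the same $(W^k)$ and independent thermal noises. For $\phi\in C_c^\infty(\cO)$, take $\Phi(t)=\int_0^{T-t}\mathcal P^n_s(\phi\otimes\phi)\,ds$. This function is smooth. By \eqref{eq:sync}, $\nabla_r\Phi$ and $\nabla_{r'}\Phi$ are bounded uniformly in $n$. On $\cO\times\cO$, the generator of $\mathcal P^n$ is $\cL^{(2)}$ with $\U_n$ in place of $\U$. So \eqref{eq:dual} and \eqref{eq:Un} yield
\[
\int_0^T\E\la f_t,\phi\ra^2dt\le C_{\phi,T}\int_0^T\la|\Pi_t|,\eps_n(r)+\eps_n(r')\ra\,dt .
\]
The right-hand side tends to zero by \eqref{eq:Pi}. Thus $f=0$ for a.e.\ $(t,\omega)$, and \eqref{eq:weak} gives $f_t=0$ almost surely for each $t$. \qed

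\section{Uniform weighted estimates (Theorem~\ref{thm:weighted})}\label{sec:weighted}

By Lemma~\ref{lem:density}, we must bound $\int_D\pi(t,r,r)q^{-p}dr$. Interior regularity reduces this to the probability that both dumbbells are close to the same point of $\partial D$.

\subsection{A Lyapunov function for two dumbbells}
Write $q=q(r)$, $q'=q(r')$ and $\alpha_1=1+2\alpha$. Define
\[
\psi(r)=\Big(1+\frac{q(r)}2\Big)r,\qquad Z=\psi(r)-\psi(r'),\qquad S=q^2+q'^2+2\alpha_1|Z|^2 .
\]
Since $|Z-(r-r')|\le(q+q')/2$, we have
\begin{equation}\label{eq:Sequiv}
S\asymp q^2+q'^2+|r-r'|^2\quad\text{on }\overline D\times\overline D .
\end{equation}
The map $\psi$ is chosen so that the singular force acts on it boundedly. Indeed,
\begin{equation}\label{eq:psi}
\nabla\psi=\Big(1+\frac q2\Big)I-r\otimes r,\qquad\nabla\psi\,r=\frac32\,q\,r,\qquad\|\nabla\psi\|_{\rm op}\le1+\frac q2 .
\end{equation}

\begin{lemma}\label{lem:lyap}
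Let $0<\gamma<1+p_*/2$. There are $N_0,C_0,g,s_0$, depending only on $\kappa,\alpha,\gamma$, such that $S(R,R')$ satisfies the hypotheses of Lemma~\ref{lem:barrier} for every pair and every $N\ge N_0$.
\end{lemma}

\begin{proof}
\emph{The drift.} We have
\[
L^{(2)}|Z|^2=2Z\cdot\big(L^N\psi(r)-L^N\psi(r')\big)+2\cV(Z_1)+2\cV(Z_2),\qquad
L^N\psi=a_N:\nabla^2\psi-\tfrac32\kappa r .
\]
Together with \eqref{eq:q2}, this shows that $L^{(2)}S$ is a polynomial whose degree and coefficients are bounded uniformly in $N$. The same is true of $\cV(S)$.

Let $r=r'\in\partial D$. Then $Z=0$, the sum in \eqref{eq:carre} vanishes for $\Phi=Z_i$, and $\nabla\psi$ is an orthogonal projection of rank one. So $L^{(2)}|Z|^2=4$. Also $a_Nr\cdot r=1+\alpha+O(N^{-1})$. At such points, therefore,
\[
L^{(2)}S=8\kappa+16(1+\alpha)+8\alpha_1+O(N^{-1})=16\alpha_1\Big(1+\frac{p_*}2\Big)+O(N^{-1}).
\]
By \eqref{eq:Sequiv}, any $(r,r')$ is within distance $C\sqrt S$ of such a point. Hence
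\begin{equation}\label{eq:drift}
L^{(2)}S\ge16\alpha_1\Big(1+\frac{p_*}2\Big)-C\big(\sqrt S+N^{-1}\big).
\end{equation}

\emph{The quadratic variation.} We compute
\[
\nabla_rS=-4qr+4\alpha_1\nabla\psi(r)Z,\qquad\nabla_{r'}S=-4q'r'-4\alpha_1\nabla\psi(r')Z .
\]
By \eqref{eq:psi}, the cross terms in the squares are $O(S^{3/2})$, and
\[
|\nabla_rS|^2+|\nabla_{r'}S|^2\le16(q^2+q'^2)+32\alpha_1^2|Z|^2+CS^{3/2}.
\]
Since $|r-r'|+|Z|+q'\le C\sqrt S$, we also have, uniformly in $k$,
\[
G_kr\cdot\nabla_rS+G_kr'\cdot\nabla_{r'}S=-4(q+q')\,G_kr\cdot r+O(S).
\]
Now $\frac12\sum_{K_+}c_k^2(G_kr\cdot r)^2=(a_N-I)r\cdot r\le\alpha+C/N$. So the last term of \eqref{eq:carre} is at most $32(\alpha+C/N)(q^2+q'^2)+CS^{3/2}$. Adding the two bounds gives
\begin{equation}\label{eq:qv}
\cV(S)\le\big(16\alpha_1+C(\sqrt S+N^{-1})\big)S .
\end{equation}
Choose $g>16\alpha_1$ with $\gamma g<16\alpha_1(1+p_*/2)$. For $s_0$ small and $N_0$ large, the claim follows from \eqref{eq:drift} and \eqref{eq:qv}.
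\end{proof}

We also need to know that the singular force does not move a dumbbell faster than diffusion does.

\begin{lemma}\label{lem:displ}
For every integer $m\ge1$ and $0\le s\le t\le1$, a pair satisfies $\bE\big[|R_s-R_0|^{2m}\,\big|\,R_0,R'_0\big]\le C_mt^m$.
\end{lemma}

\begin{proof}
Let $t>0$ and $z=(1-\sqrt t/2)R_0$, so that $|\nabla\U(z)|\le2\kappa/\sqrt t$. Put $Y=t+|R-z|^2$, so that $Y_0\le2t$. By convexity, $(R-z)\cdot\nabla\U(R)\ge(R-z)\cdot\nabla\U(z)$. Hence the drift of $Y$ is at most $CY/t$. Its quadratic variation has rate at most $CY\le CY^2/t$. So the drift of $Y^m$ is at most $C_mY^m/t$, and Gr\"onwall's lemma on $[0,t]$ concludes.
\end{proof}

\subsection{The density on the diagonal}
For $0<t\le1$ put
\[
\cK_t(r,r')=\frac{(q+\sqrt t)^{-p/2}\,(q'+\sqrt t)^{-p/2}}{t\,(1+|r-r'|/\sqrt t)^3}.
\]

\begin{proposition}\label{prop:diag}
Let $0\le p<p_*$ and $N\ge N_0(\kappa,\alpha,p)$. For every pair and $0<t\le1$,
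\[
\int_D\pi(t,r,r)\,q(r)^{-p}dr\le C+C\,\bE\,\cK_t(R_0,R_0').
\]
\end{proposition}

\begin{proof}
We use the local boundedness theorem for parabolic equations \cite[Chapter VI]{Lie} in the following form. Let $u\ge0$ be a smooth solution of $\partial_tu=\Div(a\nabla u+bu)$ on $(-1,0]\times B_1\subset\R\times\R^4$, with $I\le a\le C_0I$ and $|b|\le C_0$. Then $u(0,0)\le C(C_0)\|u\|_{L^1}$.

Let $0<\delta\le\frac14\min(q(r),\sqrt t)$. On the disc $B(r,\delta)\subset D$ we have $|q-q(r)|\le q(r)/2$, and hence $|\nabla\U|\le C/\delta$. After parabolic rescaling by $\delta$, the theorem applies to $\pi$ and gives
\begin{equation}\label{eq:moser}
\pi(t,r,r)\le C\delta^{-6}\int_{t-\delta^2}^t\bP\big(R_s,R_s'\in B(r,\delta)\big)\,ds .
\end{equation}
Let $\delta_j=2^{-j}\sqrt t/4$. Split $D$ into $E_0=\{q\ge\sqrt t\}$ and $E_j=\{4\delta_j\le q<8\delta_j\}$, $j\ge1$. Let $I_j$ be the contribution of $E_j$ to the integral. On $E_j$ we use \eqref{eq:moser} with $\delta=\delta_j$. Given $R_s$, the set of $r$ for which the event in \eqref{eq:moser} occurs has area at most $C\delta_j^2$.

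\emph{Near the boundary.} Let $j\ge1$ and $r\in E_j$. By \eqref{eq:Sequiv}, the event implies $S(R_s,R'_s)\le C\delta_j^2$. Fix $\gamma$ with $1+p/2<\gamma<1+p_*/2$. Lemmas~\ref{lem:barrier} and~\ref{lem:lyap} give
\[
I_j\le C\delta_j^{-2-p}\sup_{t/2\le s\le t}\bP\big(S(R_s,R'_s)\le C\delta_j^2\big)
\le C\delta_j^{2\gamma-2-p}\Big(1+t^{-\gamma}\,\bE\,e^{-cS(R_0,R'_0)/t}\Big).
\]
The exponent of $\delta_j$ is positive. Summing and using \eqref{eq:Sequiv} again, we get
\[
\sum_{j\ge1}I_j\le C+Ct^{-1-p/2}\,\bE\,e^{-cS(R_0,R'_0)/t}\le C+C\,\bE\,\cK_t(R_0,R'_0).
\]

\emph{In the interior.} For $r\in E_0$, the event implies $t^{-1}q(r)^{-p}\le C\cK_t(R_s,R'_s)$. Therefore $I_0\le C\sup_{s\le t}\bE\,\cK_t(R_s,R'_s)$. With $\xi=(|R_s-R_0|+|R'_s-R'_0|)/\sqrt t$, the triangle inequality gives
\[
\cK_t(R_s,R'_s)\le(1+2\xi)^{p+3}\,\cK_t(R_0,R'_0).
\]
Lemma~\ref{lem:displ} now yields $I_0\le C\,\bE\,\cK_t(R_0,R'_0)$.
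\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}
The solution with datum $|f_0|$ dominates $|f|$, so we may assume $f_0\ge0$. Let $t\le1$. By Lemma~\ref{lem:density}, Proposition~\ref{prop:diag} and homogeneity, for a.e.\ $x$,
\[
\E\int_DF_t(x,r)^2q^{-p}dr\le C\int_D\int_D\big(1+\cK_t(r,r')\big)f_0(x,r)f_0(x,r')\,dr\,dr' .
\]
The function $t^{-1}(1+|\cdot|/\sqrt t)^{-3}$ has an $L^1(\R^2)$ norm independent of $t$. By Young's inequality, the right-hand side is at most $C\int_Df_0^2q^{-p}dr$. Since $\cK_t\le t^{-1-p/2}$, it is also at most $Ct^{-1-p/2}\rho_0(x)^2$.

For $t>1$, apply Proposition~\ref{prop:diag} at time $1$ to the pair $(R_{t-1+\cdot},R'_{t-1+\cdot})$. This bounds the left-hand side by $C\rho_0(x)^2\le C\int_Df_0^2q^{-p}dr$. Finally, integrate in $x$ and use that $X_t$ preserves area. \qed

\section{Scaling limit as $N\uparrow\infty$ (Theorem~\ref{thm:scaling})}\label{sec:scaling}

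For $N\le\infty$, let $Q^{N,n}_t$ be the semigroup on $\R^2$ generated by $a_N(J(r)):\nabla^2-\nabla\U_n\cdot\nabla$. For finite $N$ it is the semigroup of \eqref{eq:Rn}.

\begin{lemma}\label{lem:semigroup}
Uniformly in $n$, $N<\infty$ and $t\ge0$,
\[
\Lip(Q^{N,n}_t\phi)\le Ce^{-ct}\Lip(\phi),\qquad
\|Q^{N,n}_t\phi-Q^{\infty,n}_t\phi\|_\infty\le CN^{-1}\Lip(\phi).
\]
\end{lemma}

\begin{proof}
Couple two solutions of \eqref{eq:Rn} as follows. They have the same $(w^k)$. Their thermal noises are reflected in the direction of their difference until they meet, and afterwards the solutions coincide. Before the meeting, their distance $\varrho$ has quadratic variation of rate at least $8$. By \eqref{eq:Un}, and because $J$ is bounded and Lipschitz, its drift is at most
\[
-\kappa\varrho+C\min(\varrho^2,1)/\varrho\le C_1-\kappa\varrho .
\]
Let $g(\varrho)=1-e^{-C_1\varrho}+\eta\varrho$ with $\eta=3C_1e^{-2C_1^2/\kappa}$. The drift of $g(\varrho)$ is at most
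\[
-3C_1^2e^{-C_1\varrho}+\eta(C_1-\kappa\varrho)\le-\eta\kappa\varrho/2,
\]
as one sees separately for $\varrho\le2C_1/\kappa$ and $\varrho\ge2C_1/\kappa$. Since $g(\varrho)\asymp\varrho$, we get $\bE\varrho_t\le Ce^{-ct}\varrho_0$. This is the first bound.

For the second, realize both semigroups by $dR=\sqrt{2a(J(R))}\,d\cW-\nabla\U_n(R)\,dt$, with $a=a_N$ and $a=a_\infty$, the same $\cW$ and the same starting point. The square root is Lipschitz on symmetric matrices $\ge I$. By \eqref{eq:riemann}, convexity and Gr\"onwall's lemma, the mean square distance is at most $CN^{-2}$ for $t\le1$. This proves the bound for $t\le1$. For general $t$, put $t_j=\min(j,t)$ and write
\[
Q^{N,n}_t-Q^{\infty,n}_t=\sum_{j\ge0}Q^{\infty,n}_{t-t_{j+1}}\big(Q^{N,n}_{t_{j+1}-t_j}-Q^{\infty,n}_{t_{j+1}-t_j}\big)Q^{N,n}_{t_j}.
\]
Applied to $\phi$, the $j$-th term is at most $CN^{-1}e^{-cj}\Lip(\phi)$.
\end{proof}

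\subsection{The concentration inequality}
After composing with the projection onto $\overline D$ and mollifying, we may assume $\phi\in C_b^\infty(\T^2\times\R^2)$. Put $P^n_t=e^{\nu t\Delta_x}Q^{N,n}_t$. The function $\nabla_x\phi$ has zero mean in $x$. So the decay of the heat semigroup on $\T^2$ and Lemma~\ref{lem:semigroup} give
\begin{equation}\label{eq:grad}
\|\nabla_xP^n_t\phi\|_\infty\le Ce^{-\nu t}\Lip(\phi),\qquad\|\nabla_rP^n_t\phi\|_\infty\le Ce^{-ct}\Lip(\phi).
\end{equation}
By density, \eqref{eq:weak} extends to smooth time-dependent test functions. With $P^n_{t-s}\phi$ it gives
\[
\la f_t,\phi\ra=\la f_0,P^n_t\phi\ra+M_n+\mathcal R_n,\qquad
M_n=\sum_k\int_0^t\la f_s,B_kP^n_{t-s}\phi\ra\,dW^k_s .
\]
Here $|\mathcal R_n|\le C\Lip(\phi)\int_0^t\la|f_s|,\eps_n\ra\,ds$, which tends to zero in $L^1(\Omega)$ by \eqref{eq:class}. Consequently
\begin{equation}\label{eq:mild}
\la f_0,P^n_t\phi\ra\to\E\la f_t,\phi\ra,\qquad M_n\to\la f_t-\E f_t,\phi\ra\quad\text{in }L^1(\Omega).
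\end{equation}

\emph{The mean.} By Lemma~\ref{lem:hardy}, the same argument applies to $\bar f$. It shows that $\la f_0,Q^{\infty,n}_te^{\nu t\Delta_x}\phi\ra\to\la\bar f_t,e^{\nu t\Delta_x}\phi\ra$. Lemma~\ref{lem:semigroup} then gives
\begin{equation}\label{eq:bias}
\big|\la\E f_t-e^{\nu t\Delta_x}\bar f_t,\phi\ra\big|\le CN^{-1}\|f_0\|_*\Lip(\phi).
\end{equation}

\emph{The fluctuation.} Each of the families $(e_k)$ and $(\tilde e_k)$ is orthogonal in $L^2(\T^2)$. Apply Bessel's inequality to $\int_Dg\nabla_x\Phi\,dr$ and to $\int_Dg\,\nabla_r\Phi\otimes r\,dr$. For any $g$ and $\Phi$ this gives
\begin{equation}\label{eq:bessel}
\sum_k\la g,B_k\Phi\ra^2\le C\|g\|_*^2\big(N^{-4}\|\nabla_x\Phi\|_\infty^2+N^{-2}\|\nabla_r\Phi\|_\infty^2\big).
\end{equation}
Recall that $\|f_s\|_*\le\|f_0\|_*$ and $\nu\asymp N^{-2}$. By \eqref{eq:grad}, the quadratic variation of $M_n$ is almost surely at most
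\[
C\|f_0\|_*^2\Lip(\phi)^2\int_0^\infty\big(N^{-4}e^{-2\nu s}+N^{-2}e^{-2cs}\big)ds\le\varsigma^2:=CN^{-2}\|f_0\|_*^2\Lip(\phi)^2 .
\]
Hence $\E e^{zM_n}\le e^{z^2\varsigma^2/2}$ for all real $z$. By Fatou's lemma the same holds for $\la f_t-\E f_t,\phi\ra$. Chernoff's bound and \eqref{eq:bias} prove \eqref{eq:conc}.

The exponential bound also shows that \eqref{eq:mild} holds in $L^2(\Omega)$. We record the consequence
\begin{equation}\label{eq:var}
\Var\la f_t,\phi\ra=\lim_{n\to\infty}\sum_k\int_0^t\E\la f_{t-v},B_kP^n_v\phi\ra^2dv .
\end{equation}

\subsection{Convergence in the weighted space}\label{sec:upgrade}
For fixed $\tau$ we have $\nu\to0$, so $e^{\nu t\Delta_x}\bar f_t\to\bar f_t$ in $H_0$. By \eqref{eq:conc}, $\E|(f_t-\bar f_t,\Psi)_{H_0}|^2\to0$ when $\Psi=\M\phi$ with $\phi$ Lipschitz. These $\Psi$ are dense in $H_0$, and Theorem~\ref{thm:weighted} extends the convergence to all $\Psi\in H_0$. The products $Y\Psi$ with $Y\in L^2(\Omega)$ span a dense subspace of $L^2(\Omega;H_0)$. So the same bound gives $f_t\rightharpoonup\bar f_t$. Dominated convergence in $t$ gives the last assertion. \qed

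\section{Joint limit and stationary density (Theorem~\ref{thm:joint})}\label{sec:joint}

\subsection{Proof of Theorem~\ref{thm:joint}}
Both densities in \eqref{eq:main} have the same total mass. We may thus subtract a constant from $\phi$ and assume $\|\phi\|_\infty\le C\Lip(\phi)$. Then \eqref{eq:main} follows from \eqref{eq:conc} and \eqref{eq:relax}.

Assertion (1) follows from Theorem~\ref{thm:scaling} and \eqref{eq:relax}. For (2), Fourier series show that $e^{\nu t\Delta_x}\int_Df_{\tau,0}\,dr\to\rho_t$ in $L^2(\T^2)$ for each $t>0$. So \eqref{eq:main} gives the convergence for $\Psi=\M\phi$ with $\phi$ Lipschitz. The constants $C$ and $N_0$ in Theorem~\ref{thm:weighted} do not depend on $\tau$, and we conclude as in Section~\ref{sec:upgrade}.

For (3), note that $\tau N^2\to\infty$ is equivalent to $\nu\to0$, by \eqref{eq:riemann}. If it fails, then $\nu\to\nu_*\in(0,\infty]$ along a subsequence. Since $\rho_0$ is not constant, $\rho_t\ne\rho_0$ for all $t>0$. \qed

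\subsection{Proof of Corollary~\ref{cor:as}}
The measures involved have uniformly bounded total variation. It is therefore enough to treat integer $T$ and a countable dense set of functions $\phi$. We take them smooth, with $r\cdot\nabla_r\phi=0$ on $\partial D$. Then $L^N\phi$ is bounded uniformly in $N\le\infty$.

Rescale time, so that the horizon is $T/\beta$. By \eqref{eq:weak}, Lemma~\ref{lem:hardy} and \eqref{eq:bessel}, the process $Y_t=\la f_t-e^{\nu t\Delta_x}\bar f_t,\phi\ra$ has drift bounded by a constant $C_\phi$. Its quadratic variation has rate at most $C_\phi N^{-2}$. Given $\eta>0$, take a time grid of mesh $\eta/C_\phi$. Use \eqref{eq:conc} at the grid points and the exponential martingale inequality between them. For large $N$,
\[
P\Big(\sup_{t\le T/\beta}|Y_t|>3\eta\Big)\le C_{\phi,\eta}\,(1+T/\beta)\,e^{-c_{\phi,\eta}N^2}.
\]
This is summable in $N$, and the Borel--Cantelli lemma concludes. \qed

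\section{Optimality (Theorem~\ref{thm:sharp} and Proposition~\ref{prop:noenergy})}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Here constants may also depend on $t$, $\phi$ and the data, but not on the position along the sequence $(N,\tau)$.

\subsubsection*{Step 1: choice of $\phi$}
Let $g\in V_0$ with $\int_\cO g\ne0$. Let $\bar g(s)$ be the integral of $g$ over $x$ and over the angle of $r$, at $|r|=s$. For radial $\phi(r)=\varphi(|r|)\in C_c^\infty(D)$,
\[
\la g,(a_\infty-I):\nabla^2\phi\ra=\alpha\int_0^1\bar g(s)\,(s^3\varphi')'\,ds .
\]
Every element of $C_c^\infty(0,1)$ is of the form $s^3\varphi'$. If all these integrals vanished, $\bar g$ would be a nonzero constant. This contradicts $g/q\in L^1$.

Apply this to $g=\bar f_t$ if $\tau$ is fixed, and to $g=\rho_0\otimes\M=\lim\bar f_t$ if $\tau\downarrow0$. Then rescale time. We obtain $\phi$ and $\eta>0$ such that, far enough along the sequence, $t\ge\eta$ and
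\[
|m(t)|\ge\eta,\qquad\text{where}\quad m(s)=2\la\bar f_s,(a_\infty-I):\nabla^2\phi\ra .
\]
Since $\phi$ has compact support, \eqref{eq:limit} gives $|m'|\le C$.

\subsubsection*{Step 2: oscillations at frequency $N$}
Let $\chi$ be $\phi$ or $\cD_k\phi$. For large $n$ we have $Q^{N,n}_v\chi-\chi=\int_0^vQ^{N,n}_sL^N\chi\,ds$. So Lemma~\ref{lem:semigroup} gives
\begin{equation}\label{eq:short}
\Lip(Q^{N,n}_v\chi-\chi)\le Cv .
\end{equation}
Note that $B_k\phi=c_k\tilde e_k\cD_k\phi$, $\sigma_k\cdot\nabla_x\tilde e_k=0$ and $\nu|k|^2\le C$. Hence, uniformly on $\overline\cO$,
\[
B_kP^n_vB_k\phi=c_k^2\,e^{-\nu|k|^2v}\,\tilde e_k^2\,\cD_kQ^{N,n}_v\cD_k\phi=B_k^2\phi+O(vN^{-2}).
\]
Sum over the $O(N^2)$ modes and use \eqref{eq:corrector}, \eqref{eq:riemann} and \eqref{eq:bias}. For $\delta\le\eta/2$, $s\in[t-\delta,t]$ and $v\le\delta$,
\[
\sum_k\la\E f_{s-v},B_kP^n_vB_k\phi\ra=m(t)+O(\delta+N^{-1}).
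\]
Fix $\delta$ so small that, for large $N$, this has modulus at least $\eta/2$. Apply \eqref{eq:var} at time $s$ to the test function $B_k\phi$, and keep only the term with the same index $k$. The inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{eq:osc}
\sum_k\E\la f_s,B_k\phi\ra^2\ge\liminf_{n\to\infty}\int_0^\delta\sum_k\la\E f_{s-v},B_kP^n_vB_k\phi\ra^2dv\ge\frac{c_1}{N^2},\qquad s\in[t-\delta,t],
\end{equation}
with $c_1>0$.

\subsubsection*{Step 3: conclusion}
By \eqref{eq:bessel}, \eqref{eq:short} and \eqref{eq:osc}, for $v\le\delta$ and large $n$,
\[
\sum_k\E\la f_{t-v},B_kP^n_v\phi\ra^2\ge N^{-2}(c_1/2-Cv^2).
\]
Integrating over small $v$ in \eqref{eq:var} gives $\Var\la f_t,\phi\ra\ge cN^{-2}$.

Let $\mathsf P_N$ be the orthogonal projection of $H_0$ onto the $x$-frequencies in $K$. Then $\la f_t,B_k\phi\ra=\la\mathsf P_Nf_t,B_k\phi\ra$. So \eqref{eq:bessel} and \eqref{eq:osc} imply $\E\|\mathsf P_Nf_t\|_{H_0}^2\ge c$. Since $\mathsf P_N\to0$ strongly on $L^2(\Omega;H_0)$, no subsequence of $f_t$ converges strongly. \qed

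\subsection{Proof of Proposition~\ref{prop:noenergy}}
Suppose that $f\in L^2(\Omega\times(0,T);V_0)$. Choose $x$ such that $\rho_0(x)>0$ and $F(x,\cdot)/\M\in L^2(\Omega\times(0,T);H^1(D;\M dr))$. After normalization, $F=F(x,\cdot)$ is the conditional density of a solution $R$ of \eqref{eq:R}. Constants may now depend on $N$ and $F$.

Use the coordinates $(q,\vartheta)$, where $\vartheta$ is the polar angle and $dr=\frac12dq\,d\vartheta$. Let $g(s)\in L^2(\Omega\times(0,T)\times\mathbb S^1)$ be the restriction of $F/\M$ to the circle $\{q=s\}$. Then $\int_0^{1/2}\|g'(s)\|^2s^h\,ds<\infty$. Since $h<1$, Cauchy--Schwarz shows that a limit $g(0)\ge0$ exists, with
\begin{equation}\label{eq:trace}
\|g(s)-g(0)\|\le Cs^{(1-h)/2},\qquad s\le1/2 .
\end{equation}

\subsubsection*{Step 1: the trace vanishes}
Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(s)s^hds=0$ and $\int\chi'(s)s^hds\ne0$. Put $\phi_\delta=r_1r_2\,\chi(q/\delta)$ and
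\[
Y_\delta=\delta^{-1-h}\la F,\phi_\delta\ra,\qquad
A_\delta=\delta^{1-h}\la F,L^N\phi_\delta\ra,\qquad
\Sigma_\delta=\delta^{-h}\la F,r_1\partial_{r_2}\phi_\delta\ra .
\]
The ratio $\M/q^h$ has a positive limit at $\partial D$, and $|L^N\phi_\delta|\le C\delta^{-2}\one_{\{\delta\le q\le2\delta\}}$. So \eqref{eq:trace} shows that, in $L^2(\Omega\times(0,T))$ as $\delta\downarrow0$,
\[
Y_\delta\to0,\qquad A_\delta=O(1),\qquad
\Sigma_\delta\to c_\chi\int g(0)\cos^2\vartheta\sin^2\vartheta\,d\vartheta,\qquad c_\chi\ne0 .
\]
For $k=(N,0)$ we have $\cD_k=r_1\partial_{r_2}$. By \eqref{eq:fibre}, $Y_\delta$ has drift $\delta^{-2}A_\delta$, and its quadratic variation has rate at least $c_k^2\delta^{-2}\Sigma_\delta^2$. For $0\le\xi\in C_c^\infty(0,T)$, It\^o's formula for $\xi Y_\delta^2$ gives
\[
c_k^2\,\E\int_0^T\xi\,\Sigma_\delta^2\,dt\le-\E\int_0^T\big(\delta^2\xi'Y_\delta^2+2\xi Y_\delta A_\delta\big)dt\longrightarrow0 .
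\]
Since $g(0)\ge0$, it follows that $g(0)=0$.

\subsubsection*{Step 2: contradiction}
Fix $\ell\in(h,\frac{1+h}2)$. By Step 1 and \eqref{eq:trace},
\begin{equation}\label{eq:toomuch}
\bE\int_0^Tq(R_t)^{-1-\ell}dt\le C+C\int_0^{1/2}s^{\frac{1+h}2-1-\ell}ds<\infty .
\end{equation}
Let $v=q^{1-\ell}$. We have $|L^N(q+\eta)^{1-\ell}|\le Cq^{-1-\ell}$ uniformly in $\eta>0$. By \eqref{eq:toomuch} and dominated convergence, $v(R_t)-\int_0^tL^Nv(R_s)\,ds$ is a martingale on $[0,T]$. Moreover
\[
L^Nv=(1-\ell)\,q^{-1-\ell}\big(2\kappa|r|^2-4\ell\,a_Nr\cdot r-2q\tr a_N\big).
\]
On $\partial D$ the bracket equals $4(1+\alpha)(h-\ell)+O(N^{-1})$, which is negative for large $N$. So $L^Nv\le-1$ on $\{0<q\le q_0\}$ for some $q_0>0$.

For $0<\eta<q_0$, let $T_1$ be the first time at which $q(R)\le\eta$. Let $T_2$ be the minimum of $T$ and the first later time at which $q(R)\ge q_0$. The event $E=\{T_1\le T/2\}$ has positive probability by the support theorem, because $R$ is a nondegenerate diffusion with smooth coefficients up to time $T_1$. Optional stopping gives
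\[
\min(q_0^{1-\ell},T/2)\,\bP(E)\le\bE\big[\one_E\big(v(R_{T_2})+T_2-T_1\big)\big]\le\eta^{1-\ell}\,\bP(E).
\]
This is false for small $\eta$. \qed

\end{document}
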